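\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,array,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theo}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ecyc}{\eta_{\mathrm{cyc}}}

\title{\textbf{Cyclic and abelian Cayley hosts of finite graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the smallest circulant containing a given graph as an induced subgraph can be polynomially larger than the smallest abelian Cayley graph containing it, and that both orders are NP-hard to compute. This solves two problems of Fokam Souop and Bitjoka.
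\end{abstract}

\noindent{\footnotesize 2020 \emph{Mathematics Subject Classification}. Primary 05C25, Secondary 11B30, 68Q17}

\section{Introduction}

This article answers two questions on the size of an abelian group needed to accommodate a given graph. Every finite graph is an induced subgraph of a Cayley graph of any sufficiently large group \cite{Babai}. The quantitative study of this fact goes back to Babai and S\'os \cite{BS}, who related it to Sidon sets. For the worst graphs on $n$ vertices, abelian groups of order about $n^2$ are necessary, and cyclic groups of order $O(n^2)$ are sufficient. In the worst case, then, cyclic groups are as good as all abelian groups, up to a constant factor. We are interested in what happens for one graph at a time.

All graphs are finite and simple. For a finite abelian group $\Gamma$ and a subset $S=-S$ of $\Gamma\setminus\{0\}$, the Cayley graph $\Cay(\Gamma,S)$ has vertex set $\Gamma$, and two vertices are adjacent when their difference lies in $S$.

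\begin{definition}[{\bf Hosts} \cite{FB}]\label{def:host}
A finite abelian group $\Gamma$ is a host of a graph $G$ if $G$ is isomorphic to an induced subgraph of $\Cay(\Gamma,S)$ for some $S$. We write $\eta(G)$ for the least order of a host of $G$, and $\ecyc(G)$ for the least order of a cyclic host of $G$.
\end{definition}

Clearly $|V(G)|\leq\eta(G)\leq\ecyc(G)$. Fokam Souop and Bitjoka computed both invariants for all connected graphs on at most seven vertices, and the largest ratio $\ecyc/\eta$ that they met was $4/3$. They asked whether this ratio is bounded \cite[Problem 4]{FB}, and whether it is NP-hard to decide if $\eta(G)\leq N$ \cite[Problem 5]{FB}. The first answer is negative and the second is positive.

\begin{theo}[{\bf Theorem \ref{thm:gap}, Proposition \ref{prop:upper}, Theorem \ref{thm:np}}]\leavevmode
\begin{enumerate}
\item[(i)] For every $n=2^k$ with $k\geq 1$ there is a graph $G$ on $n$ vertices such that
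$$
\eta(G)=n\qquad\text{and}\qquad \ecyc(G)\geq \frac{n^{3/2}}{\sqrt2\,(8k+5)^3}.
$$
\item[(ii)] Every graph $G$ satisfies $\ecyc(G)\leq\eta(G)^{\log_2 3}$.
\item[(iii)] Given $G$ and $N$, deciding whether $\eta(G)\leq N$ is NP-complete, even for graphs of maximum degree two. The same holds for $\ecyc$.
\end{enumerate}
\end{theo}

Thus the best exponent in a bound for $\ecyc$ in terms of $\eta$ lies between $3/2$ and $\log_2 3=1.584\ldots$; we do not determine it exactly. The table compares these statements with earlier ones, for graphs on $n$ vertices.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{3.9cm}|p{4.9cm}|p{5.2cm}|}
\hline
 & Earlier results & This article\\
\hline
Large values of $\ecyc/\eta$ & $4/3$ \cite{FB} & $\Omega(n^{1/2}/\log^3 n)$, Theorem \ref{thm:gap}\\
\hline
Upper bound on $\ecyc$ & $O(n^2)$ \cite{BS} & $\eta^{\log_2 3}$, Proposition \ref{prop:upper}\\
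\hline
Deciding $\eta\leq N$ & In NP \cite{FB} & NP-complete, Theorem \ref{thm:np}\\
\hline
Deciding $\ecyc\leq N$ & Polynomial if $N=n$ \cite{EP} & NP-complete, Theorem \ref{thm:np}\\
\hline
\end{tabular}
\end{center}

The graphs in (i) are random Cayley graphs of $\ZZ_2^k$, and two ideas in their analysis come from elsewhere. Passing to a small subset with many distinct sums before taking a union bound is familiar from the study of cliques in random Cayley graphs \cite{AO,Green}. The observation that $a+2b$ remembers the class of $a$ modulo $2$ was used by Green, Manners and Tao \cite{GMT} to bound doubling constants in $\ZZ^d$ from below. Our Lemma \ref{lem:growth} combines this observation with Pl\"unnecke's inequality; a bound of the same shape for sets containing a parallelepiped is due to Green and Tao \cite{GT}. Part (ii) is the standard mixed radix encoding, included to show how little room there is to improve (i). For (iii) we use the edge count of Erd\H{o}s and Kelly \cite{EK}, which was applied to hosts in \cite{FB}.

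The article is organized as follows. Section \ref{sec:notation} translates embeddings into a condition on differences. In Section \ref{sec:gap} we prove (i) and (ii), giving an outline in Subsection \ref{subs:idea} and the details in Subsection \ref{subs:proof}. Part (iii) is proved in Section \ref{sec:np}, which is independent of Section \ref{sec:gap}. We end with a few questions.

\section{Labellings, Differences and Shifts}\label{sec:notation}

It is convenient to describe embeddings without mentioning the connection set.

\begin{definition}[{\bf Labelling}]\label{def:lab}
A labelling of a graph $G$ in a finite abelian group $\Gamma$ is an injective map $f\colon V(G)\to\Gamma$ with the following property: whenever $x\neq x'$ and
$$f(x)-f(x')=f(y)-f(y'),$$
the pair $xx'$ is an edge of $G$ if and only if $yy'$ is.
\end{definition}

A group is a host of $G$ if and only if $G$ has a labelling in it \cite[Proposition 3.1]{BS}. Indeed, an induced embedding into a Cayley graph is a labelling. Conversely, a labelling $f$ is an induced embedding into $\Cay(\Gamma,S)$, where $S$ consists of the differences $\pm(f(x)-f(x'))$ along the edges $xx'$.

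Until the end of Section \ref{sec:gap} we put $V=\ZZ_2^k$ and $n=2^k$. If $f$ maps $V$ to another group, each pair $x,y\in V$ has two differences, namely $x-y=x+y$ and $f(x)-f(y)$. The next definition compares them.

\begin{definition}[{\bf Shifts}]\label{def:shift}
Let $f\colon V\to\Gamma$ be injective. The set of shifts of an element $t\in\Gamma$ is
$$
\Sh_f(t)=\{x+y \mid x,y\in V,\ f(x)-f(y)=t\}\subset V.
$$
We also set $A_f=\{(f(x),x)\mid x\in V\}\subset\Gamma\times V$.
\end{definition}

A pair $(t,v)$ belongs to the difference set $A_f-A_f$ exactly when $v\in\Sh_f(t)$. Therefore
\begin{equation}\label{eq:count}
|A_f-A_f|=\sum_{t\in\Gamma}|\Sh_f(t)|.
\end{equation}

\begin{example}\label{ex:shifts}
Let $k=2$. Consider the following maps $f\colon V\to\ZZ_9$ and $g\colon V\to\ZZ_4$:
$$
\begin{array}{c|cccc}
x&00&10&01&11\\
\hline
f(x)&0&1&3&4\\
g(x)&0&1&2&3
\end{array}
$$
For $f$, every residue has a single shift:
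$$
\Sh_f(0)=\{00\},\quad \Sh_f(\pm1)=\{10\},\quad \Sh_f(\pm3)=\{01\},\quad \Sh_f(\pm2)=\Sh_f(\pm4)=\{11\}.
$$
Hence $f$ is a labelling of every Cayley graph of $V$. In contrast, $\Sh_g(1)=\{10,11\}$. So $g$ cannot be a labelling of $\Cay(V,S)$ when $S$ contains exactly one of these two vectors.
\end{example}

Finally, for a finite abelian group $\Gamma$ we write
$$\tau(\Gamma)=|\{t\in\Gamma\mid 2t=0\}|.$$
If $\Gamma$ is generated by $r$ elements, then $\tau(\Gamma)\leq 2^r$. In particular, $\tau(\Gamma)\leq2$ when $\Gamma$ is cyclic.

\section{The gap between cyclic and abelian hosts}\label{sec:gap}

\subsection{Idea of the proof}\label{subs:idea}

Let $G=\Cay(V,S)$, so that $\eta(G)=n$, and let $f$ be a labelling of $G$ in a group $\Gamma$. We estimate the number \eqref{eq:count} from both sides.

For a fixed $t\in\Gamma$, the pairs $(x,y)$ with $f(x)-f(y)=t$ form an isomorphism between two induced subgraphs of $G$. If $S$ is random, we expect every such isomorphism to be pieced together from a few translations of $V$, which means that $t$ has few shifts. We cannot prove this by a union bound over all labellings, because there are far more maps $f$ than sets $S$. Instead we look for a short witness. If $t$ has $s^3$ shifts, then some $s$ of the pairs already impose about $s^2/4$ independent conditions on $S$, while these pairs are described by only $2ks$ bits. For $s$ slightly larger than $8k$, a random $S$ has no witness at all. This gives $|A_f-A_f|=O(k^3|\Gamma|)$, simultaneously for all groups and all labellings.

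The lower bound does not involve the graph. Doubling an element of $A_f$ erases its coordinate in $V$, but loses little information in $\Gamma$ when $\tau(\Gamma)$ is small. Hence $a-2b$ almost determines both $a\in A_f$ and $b\in A_f$. By Pl\"unnecke's inequality, this is possible only if $A_f-A_f$ has at least about $n^{3/2}$ elements.

The steps are therefore:
\begin{enumerate}
\item[(i)] exclude short witnesses for almost every $S$ (Lemma \ref{lem:random});
\item[(ii)] deduce that every element of a host has few shifts (Lemma \ref{lem:few});
\item[(iii)] show that the total number of shifts is large (Lemma \ref{lem:growth}).
\end{enumerate}

\subsection{Proof}\label{subs:proof}

We fix $s=8k+5$ and begin by making the notion of a witness precise.

\begin{definition}[{\bf Patterns, Rigid sets}]\label{def:pattern}
A pattern is a sequence $(x_1,y_1),\dots,(x_s,y_s)$ of elements of $V\times V$ such that:
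\begin{enumerate}
\item[(a)] the $x_i$ are pairwise distinct, and so are the $y_i$;
\item[(b)] the $s$ vectors $x_i+y_i$ are pairwise distinct;
\item[(c)] the $\binom s2$ vectors $x_i+x_j$, for $i<j$, are pairwise distinct.
\end{enumerate}
A set $S\subset V\setminus\{0\}$ admits the pattern if,  for all $i<j$,
$$x_i+x_j\in S\iff y_i+y_j\in S.$$
It is rigid if it admits no pattern.
\end{definition}

\begin{lemma}\label{lem:random}
A uniformly random subset $S$ of $V\setminus\{0\}$ is rigid with probability at least $1-2^{-s}$.
\end{lemma}

\begin{proof}
Fix a pattern. Let $W$ be the set of all vectors $x_i+x_j$ and $y_i+y_j$ with $i<j$. By (a) we have $0\notin W$, and by (c) we have $|W|\geq\binom s2$. Define an auxiliary graph on $W$ by joining $x_i+x_j$ to $y_i+y_j$ for every $i<j$. These two vectors are different, as their equality would give $x_i+y_i=x_j+y_j$, contrary to (b). So every connected component has at least two vertices, and the number $c$ of components is at most $|W|/2$.

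The set $S$ admits the pattern exactly when its indicator function is constant on each component. The values of this function on $W$ are independent uniform bits, so this has probability
$$
2^{c-|W|}\leq 2^{-|W|/2}\leq 2^{-s(s-1)/4}=2^{-s(2k+1)}.
$$
There are at most $|V|^{2s}=2^{2ks}$ patterns. Hence $S$ admits one of them with probability at most $2^{-s}$.
\end{proof}

Condition (c) can always be arranged by passing to a subset.

\begin{lemma}\label{lem:sidon}
Every set $X\subset V$ with $|X|\geq s^3$ contains distinct elements $x_1,\dots,x_s$ whose sums $x_i+x_j$, for $i<j$, are pairwise distinct.
\end{lemma}

\begin{proof}
We choose the elements greedily. Suppose that $x_1,\dots,x_j$ have been chosen, where $j<s$. Since $j+\binom j3<s^3$, there is an element $x\in X$ that is neither one of them nor a sum of three distinct ones. The new sums $x+x_a$ are pairwise distinct. An equality $x+x_a=x_b+x_c$ with $b\neq c$ would give $x=x_a+x_b+x_c$. This is a previously chosen element if $a\in\{b,c\}$, and a sum of three distinct ones otherwise. So we may take $x_{j+1}=x$.
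\end{proof}

\begin{lemma}\label{lem:few}
Let $S$ be rigid, and let $f$ be a labelling of $\Cay(V,S)$ in a finite abelian group $\Gamma$. Then $|\Sh_f(t)|<s^3$ for every $t\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $s^3$ pairs $(x,y)$ with $f(x)-f(y)=t$ whose sums $x+y$ are pairwise distinct. As $f$ is injective, either entry of such a pair determines the other. Thus the first entries are pairwise distinct, and so are the second entries. Applying Lemma \ref{lem:sidon} to the set of first entries, we find $s$ of these pairs that form a pattern $(x_1,y_1),\dots,(x_s,y_s)$.

For $i<j$, the equality $f(x_i)-f(y_i)=f(x_j)-f(y_j)$ can be rewritten as
$$f(x_i)-f(x_j)=f(y_i)-f(y_j).$$
By Definition \ref{def:lab}, the vertices $x_i,x_j$ are adjacent if and only if $y_i,y_j$ are. This says that $S$ admits the pattern, a contradiction.
\end{proof}

For the lower bound we need the following case of Pl\"unnecke's theorem \cite{Pl}; a short proof is in \cite{Pe}. \emph{If $A$ and $B$ are finite non-empty subsets of an abelian group, then there is a non-empty set $X\subset A$ with}
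\begin{equation}\label{eq:pl}
|X+B+B|\leq\left(\frac{|A+B|}{|A|}\right)^2|X|.
\end{equation}

\begin{lemma}\label{lem:growth}
For every finite abelian group $\Gamma$ and every injective map $f\colon V\to\Gamma$,
$$|A_f-A_f|\geq \frac{n^{3/2}}{\sqrt{\tau(\Gamma)}}.$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:pl} with $A=A_f$ and $B=-A_f$, and let $X\subset A_f$ be the resulting set. For each $(f(x),x)\in X$ and each $y\in V$, the set $X-A_f-A_f$ contains
$$
(f(x),x)-2(f(y),y)=(f(x)-2f(y),\,x).
$$
Different elements of $X$ give different second coordinates. The map $t\mapsto 2t$ on $\Gamma$ has fibres of size at most $\tau(\Gamma)$, and $f$ is injective. So for a fixed $x$ the first coordinate takes at least $n/\tau(\Gamma)$ values. It follows that
$$
\frac{n}{\tau(\Gamma)}\,|X|\leq|X-A_f-A_f|\leq\frac{|A_f-A_f|^2}{n^2}\,|X|.
$$
Dividing by $|X|$ proves the lemma.
\end{proof}

We can now prove part (i) of the Main Theorem, in a form that applies to all hosts.

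\begin{theorem}\label{thm:gap}
Let $k\geq1$ and $n=2^k$. Let $S$ be a uniformly random subset of $\ZZ_2^k\setminus\{0\}$, and put $G=\Cay(\ZZ_2^k,S)$. Then $\eta(G)=n$, and with probability at least $1-2^{-(8k+5)}$ every host $\Gamma$ of $G$ satisfies
$$
|\Gamma|\geq\frac{n^{3/2}}{(8k+5)^3\sqrt{\tau(\Gamma)}}.
$$
In that event $\ecyc(G)/\eta(G)\geq 2^{(k-1)/2}/(8k+5)^3$. In particular, the ratio $\ecyc/\eta$ is unbounded.
\end{theorem}

\begin{proof}
The graph $G$ has $n$ vertices and $\ZZ_2^k$ is a host, so $\eta(G)=n$. By Lemma \ref{lem:random}, the set $S$ is rigid with the stated probability. Assume that it is, and let $f$ be a labelling of $G$ in a host $\Gamma$. Lemma \ref{lem:growth}, equation \eqref{eq:count} and Lemma \ref{lem:few} give
$$
\frac{n^{3/2}}{\sqrt{\tau(\Gamma)}}\leq|A_f-A_f|=\sum_{t\in\Gamma}|\Sh_f(t)|\leq (8k+5)^3\,|\Gamma|.
$$
The bound on the ratio follows because $\tau(\Gamma)\leq2$ for cyclic $\Gamma$.
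\end{proof}

\begin{remark}\label{rem:rank}
Allowing a bounded number of cyclic factors does not help. For the graphs of Theorem \ref{thm:gap}, every host generated by $o(\log n)$ elements has order at least $n^{3/2-o(1)}$.
\end{remark}

In the other direction, we extend the map $f$ of Example \ref{ex:shifts} to an arbitrary abelian group.

\begin{proposition}\label{prop:upper}
If $\ZZ_{m_1}\times\dots\times\ZZ_{m_r}$ is a host of $G$, then so is the cyclic group of order $\prod_{i=1}^r(2m_i-1)$. Consequently, $\ecyc(G)\leq\eta(G)^{\log_2 3}$ for every graph $G$.
\end{proposition}

\begin{proof}
Let $\Gamma=\ZZ_{m_1}\times\dots\times\ZZ_{m_r}$. Put $M_0=1$ and $M_i=(2m_i-1)M_{i-1}$. We represent $x\in\Gamma$ by integers $0\leq x_i<m_i$ and define
$$
h\colon\Gamma\to\ZZ_{M_r},\qquad h(x)=\sum_{i=1}^r x_iM_{i-1}.
$$
Then $h(x)-h(y)=\sum_i d_iM_{i-1}$, where $d_i=x_i-y_i$ satisfies $|d_i|\leq m_i-1$. The residue of this sum modulo $M_r$ determines all the $d_i$. Indeed, reducing modulo $2m_1-1$ gives $d_1$; we then subtract $d_1$, divide by $2m_1-1$, and repeat. Thus $h(x)-h(y)$ determines $x-y$. In particular $h$ is injective, and the composition of $h$ with a labelling of $G$ in $\Gamma$ is again a labelling.

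The function $m^{\log_2 3}-(2m-1)$ is convex and vanishes at $m=1$ and $m=2$, so it is non-negative at every positive integer. Hence $M_r\leq|\Gamma|^{\log_2 3}$, and it remains to take a host $\Gamma$ of least order.
\end{proof}

\section{The complexity of finding a smallest host}\label{sec:np}

We reduce from the problem {\sc 3-Partition}. Its input consists of positive integers $B,a_1,\dots,a_{3m}$ with
$$
B/4<a_i<B/2\qquad\text{and}\qquad a_1+\dots+a_{3m}=mB.
$$
One has to decide whether the indices can be divided into $m$ triples such that the $a_i$ in each triple sum to $B$. This problem is NP-complete even when the numbers are written in unary \cite{GJ}. Multiplying $B$ and all the $a_i$ by $13$, we may assume that $B\geq13$, and hence that $a_i\geq4$.

To such an input we associate the graph $G$ that is the disjoint union of a cycle on $B$ vertices and of $3m$ paths $P_1,\dots,P_{3m}$, where $P_i$ has $a_i-1$ vertices. We put $N=(m+1)B$, so that
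$$|V(G)|=N-3m.$$
A host of order at most $N$ has very few unused vertices, and this determines the Cayley graph.

\begin{lemma}\label{lem:cycles}
Suppose that $G$ is an induced subgraph of $H=\Cay(\Gamma,S)$, where $|\Gamma|\leq N$. Then $H$ is a disjoint union of at most $m+1$ cycles of length $B$.
\end{lemma}

\begin{proof}
The graph $H$ is regular of degree $d=|S|$, and $d\geq2$ because $G$ contains a cycle. At most $3m$ vertices of $H$ lie outside $G$. As $G$ is induced and has maximum degree two, each vertex of $G$ has at least $d-2$ neighbours among them. Counting the edges that leave $G$, we get
$$(d-2)\,|V(G)|\leq 3md.$$
If $d\geq3$, then $d/(d-2)\leq3$, and so $|V(G)|\leq9m$. This is impossible, since $|V(G)|\geq13(m+1)-3m>9m$.

Therefore $d=2$, and $H$ is a disjoint union of cycles. They all have the same length, because $H$ is vertex-transitive. One of them is the cycle of $G$, so this length is $B$. Their number is $|\Gamma|/B\leq m+1$.
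\end{proof}

\begin{theorem}\label{thm:np}
Given a graph $G$ and an integer $N$, it is NP-complete to decide whether $\eta(G)\leq N$, and it is NP-complete to decide whether $\ecyc(G)\leq N$. Both statements remain true for graphs of maximum degree two.
\end{theorem}

\begin{proof}
Both problems are in NP. A certificate consists of the invariant factors of a group of order at most $N$ and a labelling in that group, and Definition \ref{def:lab} can be checked in polynomial time.

The pair $(G,N)$ constructed above is computable in polynomial time from a unary input of {\sc 3-Partition}. As $\eta\leq\ecyc$, it suffices to prove that a solution of {\sc 3-Partition} gives $\ecyc(G)\leq N$, and that $\eta(G)\leq N$ gives a solution.

Suppose that a solution exists. The graph $\Cay(\ZZ_N,\{\pm(m+1)\})$ is a disjoint union of $m+1$ cycles of length $B$. We use one of them for the cycle of $G$ and assign the others to the $m$ triples. Around the cycle assigned to $\{i,j,l\}$ we place $P_i$, $P_j$ and $P_l$, each followed by one unused vertex. This takes exactly $a_i+a_j+a_l=B$ vertices. We obtain an induced copy of $G$, so $\ecyc(G)\leq N$.

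Conversely, suppose that $\eta(G)\leq N$. By Lemma \ref{lem:cycles}, the graph $G$ is an induced subgraph of a disjoint union of at most $m+1$ cycles of length $B$. One of these is filled by the cycle of $G$, so the paths lie in at most $m$ others. Orient one of the latter cycles, and let $I$ be the set of indices of the paths that it contains. Each of these paths is an arc of the cycle. The vertex following this arc is unused, because the path is a connected component of the induced subgraph $G$. Different paths are followed by different vertices, and therefore
$$\sum_{i\in I}a_i\leq B.$$
Since all the $a_i$ sum to $mB$, there are exactly $m$ such cycles, and equality holds for each of them. Finally, $B/4<a_i<B/2$ forces every set $I$ to have three elements. These sets form a solution of {\sc 3-Partition}.
\end{proof}

\begin{remark}
By Definition \ref{def:lab}, a graph and its complement have the same labellings. The graphs in our reduction are disconnected, so their complements are connected. Hence both problems are also NP-complete for connected graphs.
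\end{remark}

\section{Open questions}

Let $\theta$ be the infimum of the exponents $\alpha$ such that $\ecyc(G)=O(\eta(G)^\alpha)$ over all graphs $G$. We have shown that $3/2\leq\theta\leq\log_2 3$.

\begin{question}\label{q:exp}
Is $\theta=\log_2 3$?
\end{question}

Lemma \ref{lem:few} costs only a factor that is polynomial in $k$. So Question \ref{q:exp} would be answered positively by the following strengthening of Lemma \ref{lem:growth}, in which no graph appears.

\begin{question}
Does every injective map $f$ from $\ZZ_2^k$ to a cyclic group satisfy $|A_f-A_f|\geq3^{k-o(k)}$?
\end{question}

The map $h$ of Proposition \ref{prop:upper} gives exactly $3^k$.

The graphs in Theorem \ref{thm:gap} are obtained probabilistically, and it would be good to have explicit ones. On the algorithmic side, Theorem \ref{thm:np} concerns only the exact value of the invariants.

\begin{question}
Can $\eta(G)$ or $\ecyc(G)$ be approximated within a constant factor in polynomial time?
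\end{question}

\end{document}
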